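\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact quantum bounds for the $n$-party Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy's argument leads to a Bell inequality for $n$ parties, with two binary measurements each, that generalizes the CH inequality. Its maximum quantum violation was previously found, largely numerically, for $n\leq 7$. We determine it for every $n$ and in any dimension, and we also find the form of the optimal measurements when the terms carry arbitrary positive weights. The maximum increases strictly with $n$ and tends to approximately $0.28986$. States that are entangled only within groups of at most $k$ parties reach exactly the $k$-party maximum. A violation within $\epsilon$ of the maximum certifies the optimal state with infidelity $O(n\epsilon)$, and this order cannot be improved.
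\end{abstract}

\maketitle

\section{Introduction}
A Bell inequality limits the correlations that a local hidden-variable model can produce \cite{bell}. Quantum correlations can exceed the limit, but they obey a bound of their own, first found by Cirel'son for the CHSH inequality \cite{cirelson}. When the quantum bound is known exactly, a measured violation can reveal how many particles were entangled, or even which state was prepared, with no assumptions about the devices.

For $n$ parties with two binary measurements each, Werner and Wolf showed how to find the quantum bounds of the full correlation inequalities \cite{werner}. An important inequality outside that class comes from Hardy's argument \cite{hardy}. For two parties it is the CH inequality \cite{ch}, and the $n$-party version is due to Cereceda \cite{cereceda}. It is a facet of the local polytope \cite{yu}, and every entangled pure state violates it \cite{yuetal}.

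Less is known about the size of the violation. Ghosh and Roy reduced the problem to a cubic equation when every party measures $\sigma_z$ and $\sigma_x$ \cite{ghosh}. G\"uney and Hillery allowed arbitrary observables by using Jordan bases, which leave one angle per party \cite{guney}. They found numerically, with a supporting stationarity argument for $n=3$, that the best angles are equal, and they obtained the maximum from a cubic that they verified up to $n=7$. To our knowledge the maximum has not been determined for general $n$. There are also exact results for Hardy's paradox, in which certain probabilities are required to vanish. They cover two parties \cite{rabelo}, three parties \cite{das,patra}, and a different $n$-party paradox \cite{adhikary}, but they do not give the maximum of the inequality.

Here we solve the problem for all $n$. We prove that the optimal angles are equal, as a special case of a formula that holds for arbitrary positive weights, Eq.~(\ref{angles}). The maximum violation $\lambda_n$ is then given by Eq.~(\ref{main}), and its behavior for large $n$ by Eq.~(\ref{expansion}). We go on to show that the inequality detects every entanglement depth, Eq.~(\ref{depth}), and that it self-tests its optimal state with an error bound of the best possible order, Eq.~(\ref{selftest}).

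Our starting point is the Jordan reduction of Ref.~\cite{guney} (see also Ref.~\cite{masanes}). We then use the fact that the Bell operator has a single positive term, of rank one. This replaces the characteristic polynomial by a scalar equation in which the angles appear only through one sum and one product.

\section{Inequalities}
Party $l=1,\ldots,n$ measures $a_{l1}$ or $a_{l2}$, with outcomes $\pm1$. Unless stated otherwise, $n\geq2$. We need the $n+2$ probabilities
\begin{align}
p&=P(a_{11}=\cdots=a_{n1}=1),\qquad q_0=P(a_{12}=\cdots=a_{n2}=1),\nonumber\\
q_l&=P(a_{l2}=-1,\ a_{j1}=1\text{ for all }j\neq l),\qquad l=1,\ldots,n.
\end{align}
The inequality studied in Ref.~\cite{guney} is
\begin{equation}\label{hardy}
H_n=p-q_0-\sum_{l=1}^n q_l\leq0,
\end{equation}
and $\lambda_n$ will denote the largest quantum value of $H_n$. More generally, for positive weights $w_0,\ldots,w_n$, local models satisfy
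\begin{equation}\label{weighted}
p-\sum_{l=0}^n w_lq_l\leq\beta_{\rm cl}=\max\{0,1-w_0,\ldots,1-w_n\}.
\end{equation}

It is enough to check this for deterministic outcomes. If $p=0$, the left-hand side is at most $0$, with equality when all outcomes are $-1$. If $p=1$, then either all $a_{l2}$ equal $1$ and $q_0=1$, or some $a_{l2}$ equals $-1$ and $q_l=1$. Any one of $q_0,\ldots,q_n$ can be the only nonzero one, so the bound holds and is attained. We call the largest quantum value of the left-hand side $\beta_{\rm qu}$.

\section{Fixed Jordan angles}
Let $Q_{lj}$ be the operator for the outcome $a_{lj}=1$. It acts on a Hilbert space $\mathcal H_l$ of finite or infinite dimension. The Bell operator for Eq.~(\ref{weighted}) is
\begin{equation}
B=\prod_{l}Q_{l1}-w_0\prod_lQ_{l2}-\sum_{l=1}^nw_l(I-Q_{l2})\prod_{j\neq l}Q_{j1}.
\end{equation}
It is affine in each $Q_{lj}$. An operator between $0$ and $I$ is the average over $t\in[0,1]$ of its spectral projections onto $(t,1]$. To bound $\langle B\rangle$ in a given state, we may therefore assume that all $Q_{lj}$ are projections.

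Write $|\theta\rangle=\cos\theta|0\rangle+\sin\theta|1\rangle$ and $Q(\theta)=|\theta\rangle\langle\theta|$. Halmos's form of Jordan's theorem \cite{halmos} states that a space carrying two projections splits into five parts. On four of them each projection is $0$ or $I$. The fifth has the form $\mathbb C^2\otimes\mathcal J$, and there the projections are $|0\rangle\langle0|\otimes I$ and $Q(\Theta)$, for an operator $0\leq\Theta\leq\pi/2$ on $\mathcal J$. The first four parts embed in blocks of the same form with angle $0$ or $\pi/2$. Hence there are isometries $W_l:\mathcal H_l\to\mathbb C^2\otimes\mathcal J_l$ such that
\begin{equation}\label{iso}
W_lQ_{l1}=(|0\rangle\langle0|\otimes I)W_l,\qquad W_lQ_{l2}=Q(\Theta_l)W_l.
\end{equation}
The operators $\Theta_l$ commute. By the spectral theorem, an inequality between continuous $n$-qubit matrix functions that holds for all Jordan angles $\theta_l\in[0,\pi/2]$ remains true when each $\theta_l$ is replaced by $\Theta_l$. In particular, $\beta_{\rm qu}$ is the maximum over the angles of the largest eigenvalue of the qubit Bell operator.

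Now fix the angles and set $x_l=\cos\theta_l$, $s_l=\sin\theta_l$ and $y_l=x_l^2$. Let $|\mathbf0\rangle=|0\cdots0\rangle$, and let $|e_l\rangle$ have a $1$ in position $l$ and zeros elsewhere. Then
\begin{equation}
B=|\mathbf0\rangle\langle\mathbf0|-N,\qquad N=w_0|v_0\rangle\langle v_0|+V,\qquad V=\sum_{l=1}^nw_l|v_l\rangle\langle v_l|,
\end{equation}
where $|v_0\rangle=|\theta_1\rangle\cdots|\theta_n\rangle$ and $|v_l\rangle=x_l|e_l\rangle-s_l|\mathbf0\rangle$. For $\lambda>0$ define
\begin{equation}
\mu_l=\frac{\lambda}{w_l},\qquad S=1+\sum_{l=1}^n\frac{1-y_l}{\mu_l+y_l},\qquad Y=\prod_{l=1}^ny_l,\qquad
|\chi\rangle=|\mathbf0\rangle+\sum_{l=1}^n\frac{x_ls_l}{\mu_l+y_l}|e_l\rangle.
\end{equation}
For $l\geq1$ we have $w_l\langle v_l|\chi\rangle=-\lambda s_l/(\mu_l+y_l)$, so $(\lambda+V)|\chi\rangle=\lambda S|\mathbf0\rangle$. Moreover, $|v_0\rangle$ is orthogonal to all of the other $|v_l\rangle$. The positive definite matrix $A=\lambda+N$ therefore has the inverse
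\begin{equation}
A^{-1}=(\lambda+V)^{-1}-\frac{|v_0\rangle\langle v_0|}{\lambda(1+\mu_0)}.
\end{equation}
This gives us explicit expressions for the two quantities we shall use,
\begin{equation}\label{F}
|\phi\rangle=\lambda A^{-1}|\mathbf0\rangle=\frac{|\chi\rangle}{S}-\frac{\sqrt Y}{1+\mu_0}|v_0\rangle,\qquad
F=\langle\mathbf0|\phi\rangle=\frac1S-\frac{Y}{1+\mu_0}.
\end{equation}
With $|\xi\rangle=A^{-1/2}|\mathbf0\rangle$ we can write
\begin{equation}\label{factor}
\lambda-B=A^{1/2}\left(I-|\xi\rangle\langle\xi|\right)A^{1/2},\qquad\langle\xi|\xi\rangle=F/\lambda.
\end{equation}
It follows that
\begin{equation}\label{criterion}
B\leq\lambda\quad\text{if and only if}\quad F\leq\lambda.
\end{equation}
Furthermore, $\lambda$ is an eigenvalue of $B$ exactly when $F=\lambda$, and its eigenspace is then spanned by $|\phi\rangle$. These statements also hold for $n=1$.

\section{Optimal Jordan angles}
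Suppose that $\beta_{\rm qu}>\beta_{\rm cl}$, and take $\lambda=\beta_{\rm qu}$. By Eq.~(\ref{criterion}), the maximum of $F$ on the cube $0\leq y_l\leq1$ is $\lambda$, and the optimal angles are the points at which it is reached. Consider such a point. Since $\lambda+w_l>1$, we have
\begin{equation}\label{m}
m_l=\frac{\mu_l}{1+\mu_l}=\frac{\lambda}{\lambda+w_l}<\lambda.
\end{equation}
No $y_l$ is zero, because that would give $S\geq1/m_l$ and $F\leq m_l<\lambda$. Differentiating Eq.~(\ref{F}), we find
\begin{equation}
y_l\frac{\partial F}{\partial y_l}=\frac{K_l(y_l)-\kappa}{S^2},\qquad K_l(y)=\frac{(1+\mu_l)y}{(\mu_l+y)^2},\qquad
\kappa=\frac{S^2Y}{1+\mu_0}=S-\lambda S^2,
\end{equation}
where the last equality uses $F=\lambda$. The number $\kappa$ is positive and is the same for all parties. At a maximum, $K_l(y_l)=\kappa$ if $y_l<1$, and $K_l(1)\geq\kappa$ if $y_l=1$.

The function $K_l$ increases up to $y=\mu_l$ and then decreases to zero. The equation $K_l(y)=\kappa$ can thus have two roots, and we must decide which one each party uses. Suppose that $y_l<1$ and $y_l\leq\mu_l$. The number $r=(1+\mu_l)/(\mu_l+y_l)$ then satisfies $1/(2m_l)\leq r\leq S$ and $K_l(y_l)=r-m_lr^2$. Since $t-m_lt^2$ decreases for $t\geq1/(2m_l)$, Eq.~(\ref{m}) gives
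\begin{equation}
\kappa=r-m_lr^2\geq S-m_lS^2>S-\lambda S^2=\kappa,
\end{equation}
which is impossible. So if $y_l<1$, then $y_l>\mu_l$ and $y_l$ is the larger root. If $y_l=1$, the condition $K_l(1)\geq\kappa$ shows that the larger root exists and is at least $1$. Solving the quadratic, we conclude that \emph{every optimal choice of angles has the form}
\begin{equation}\label{angles}
\cos^2\theta_l=y_l=\min\left\{1,\ \frac{1+\mu_l}{2\kappa}\left(1+\sqrt{1-4m_l\kappa}\right)-\mu_l\right\}.
\end{equation}
In particular, parties with equal weights have equal Jordan angles.

Whatever the number of parties, we are left with one equation in two variables. The bound $\beta_{\rm qu}$ is the largest $\lambda>\beta_{\rm cl}$ for which some $\kappa>0$ makes the $y_l$ of Eq.~(\ref{angles}) lie in $[0,1]$ and satisfy $F=\lambda$. If there is no such $\lambda$, then $\beta_{\rm qu}=\beta_{\rm cl}$. Indeed, every such $\lambda$ is an eigenvalue of a Bell operator, and we have just seen that $\beta_{\rm qu}$ is one of them whenever it exceeds $\beta_{\rm cl}$.

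The weighted bounds also describe Hardy's paradox in the presence of errors. The quantum values of $(p,q_0,\ldots,q_n)$ form a compact convex set, the convex hull of the qubit values. By the minimax theorem, the largest $p$ compatible with $q_l\leq\epsilon_l$ for all $l$ is the infimum of $\beta_{\rm qu}+\sum_lw_l\epsilon_l$ over the weights.

\section{Maximum quantum violation for $n$ parties}
We return to Eq.~(\ref{hardy}), for which every $\mu_l$ equals $\lambda$, and from now on write $L=1+\lambda$. For $n=2$, the values $y_1=y_2=1/2$ and $\lambda=(\sqrt2-1)/2$ satisfy $F=\lambda$. Adding a party with $y_l=1$ does not change $F$. Hence $\lambda_{n+1}\geq\lambda_n>1/5$, and the previous section applies.

At an optimum all $y_l$ have a common value $y$. This value is not $1$, which would give $F=\lambda/L<\lambda$, so
\begin{equation}\label{range}
1/5<\lambda_n<y<1.
\end{equation}
An optimum for $n+1$ parties therefore cannot contain a party with $y_l=1$, and we obtain the strict inequality $\lambda_{n+1}>\lambda_n$.

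For equal angles $S=D/(\lambda+y)$, where $D=L+(n-1)(1-y)$. The sign of $\lambda-F$ on $[0,1]$ is that of the polynomial
\begin{align}\label{Pi}
\Pi(y)&=LD(\lambda-F)=(\lambda L+y^n)D-L(\lambda+y)\nonumber\\
&=-(n-1)y^{n+1}+(\lambda+n)y^n-L[(n-1)\lambda+1]y+\lambda L(\lambda+n-1).
\end{align}
Regarded as a polynomial in $\lambda$, this is the cubic of Ref.~\cite{guney}, now derived for all $n$. At the optimum we also have $dF/dy=nL/D^2-ny^{n-1}/L=0$, that is, $L=Dx^{n-1}$ with $x=\sqrt y$. This condition and $F=\lambda$ are together equivalent to
\begin{equation}\label{main}
1+\lambda=\frac{(n-1)x^{n-1}(1-x^2)}{1-x^{n-1}},\qquad\lambda^2=(1-x^{n-1})(x^{n+1}-\lambda).
\end{equation}

These equations have no other relevant solutions. Take any solution with $\lambda>0$ and $0<x<1$, so that $x^2$ is a multiple root of $\Pi$. The coefficients in Eq.~(\ref{Pi}) change sign three times, so by Descartes' rule $\Pi$ has at most three positive roots, counted with multiplicity. One of them exceeds $1$, because $\Pi(1)=L\lambda^2>0$ and the leading coefficient is negative. Thus $x^2$ is exactly a double root, and $\Pi$ is positive everywhere else on $[0,1]$. By Eq.~(\ref{criterion}), $\lambda$ is the largest violation with equal angles, which is $\lambda_n$, and no other common angle attains it.

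We have proved our main result. \emph{For every $n\geq2$, Eq.~(\ref{main}) has exactly one solution with $\lambda>0$ and $0<x<1$. Its $\lambda$ is the maximum quantum violation $\lambda_n$, over all states, measurements and dimensions, and its $x$ is the cosine of every optimal Jordan angle.}

We mark the optimal values, which depend on $n$, with a star. Each party measures $\sigma_z$ and $2Q(\theta_*)-I$. Inserting $1/S=(\lambda_n+x_*^2)x_*^{n-1}/L$ in Eq.~(\ref{F}) shows that the optimal state $|\psi_n\rangle$ is the normalization of
\begin{equation}\label{state}
|\Psi_n\rangle=(\lambda_n+x_*^2)|\mathbf0\rangle+x_*s_*\sum_{l=1}^n|e_l\rangle-x_*|\theta_*\rangle^{\otimes n}.
\end{equation}
It is a superposition of a W state and two product states, the form that Ghosh and Roy used for $\theta=\pi/4$ \cite{ghosh}.

For two parties, the first equation in (\ref{main}) is $\lambda=x^2+x-1$ and the second becomes $2x^2=1$, so $\lambda_2=(\sqrt2-1)/2$. For three parties they become $\lambda=2x^2-1$ and $x^4+x^2=1$, so $\lambda_3=\sqrt5-2$. Both values agree with Ref.~\cite{guney}.

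\section{Many parties}
The sequence $\lambda_n$ is increasing and at most $1$, so it has a limit $\lambda_\infty$. Let $U_*=-n\ln y_*$. At the optimum $S<1/\lambda_n<5$, and Eq.~(\ref{range}) gives $n(1-y_*)<4(\lambda_n+y_*)<8y_*$. Hence $U_*\leq n(1-y_*)/y_*<8$.

Substituting $y=e^{-\delta U}$ and $\delta=1/n$ turns $\Pi$ into
\begin{equation}
E(\lambda,U,\delta)=(\lambda L+e^{-U})\left[L+(1-\delta)\frac{1-e^{-\delta U}}{\delta}\right]-L(\lambda+e^{-\delta U}).
\end{equation}
This function is analytic also at $\delta=0$, where
\begin{align}\label{E0}
E(\lambda,U,0)&=(\lambda L+e^{-U})(L+U)-L^2\nonumber\\
&=\lambda^3+(1+U)\lambda^2+(U-1+e^{-U})\lambda+(1+U)e^{-U}-1.
\end{align}
We denote its partial derivatives by subscripts. For $\delta=0$, $\lambda>0$ and $U\geq0$, Eq.~(\ref{E0}) gives
\begin{equation}
E_\lambda>0,\qquad E_{UU}=e^{-U}(U+\lambda-1),\qquad E(\lambda,0,0)=L\lambda^2>0.
\end{equation}

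Every limit point of $(\lambda_n,U_*)$ solves $E=E_U=0$ at $\delta=0$. Consider any solution with $\lambda>0$ and $U\geq0$. It has $U>0$. It also has $U>1-\lambda$, since otherwise concavity on $[0,U]$ would force $E(\lambda,0,0)\leq0$. Thus $E_{UU}>0$ at the solution. The function $E(\lambda,\cdot,0)$ is then positive at every other point of its convex part. It is positive on its concave part as well, being positive at both ends. So its minimum is zero and is attained only once. Because $E_\lambda>0$, only one $\lambda$ can have this property. The solution is therefore unique, and $U_*$ converges to a number $U_\infty>0$.

With $z=e^{-U_\infty/2}$, the two equations read $z=L/(L+U_\infty)$ and $\lambda_\infty L+z^2=zL$. Equivalently,
\begin{equation}\label{limit}
1+\lambda_\infty=\frac{-2z\ln z}{1-z},\qquad\lambda_\infty^2=(1-z)(z-\lambda_\infty).
\end{equation}
The Jacobian of $(E,E_U)$ with respect to $(\lambda,U)$ is $E_\lambda E_{UU}\neq0$ at this point. By the implicit function theorem, $\lambda_n$ is an analytic function of $1/n$ for large $n$, with slope $-E_\delta/E_\lambda$ at the origin. There we have
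\begin{equation}
E_\delta=LU-zL\left(U+\frac{U^2}2\right)=\frac{L^2(1-\lambda)(1-z)^2}{2z},\qquad E_\lambda=\frac Lz\left[2\lambda+(1-z)^2\right].
\end{equation}
Consequently,
\begin{equation}\label{expansion}
\lambda_n=\lambda_\infty-\frac\gamma n+O(n^{-2}),\qquad\gamma=\frac{(1-\lambda_\infty^2)(1-z)^2}{4\lambda_\infty+2(1-z)^2}.
\end{equation}
Equation (\ref{limit}) gives $z\simeq0.43985$ and $\lambda_\infty\simeq0.28986$, so $\gamma\simeq0.1608$. Already at $n=7$ the first two terms give $0.2669$, compared with the value $0.266998$ in Ref.~\cite{guney}.

From now on, $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line. The convergence of $U_*$ and the analyticity in $1/n$ imply
\begin{equation}\label{scales}
c/n\leq s_*^2\leq C/n,\qquad\lambda_n-\lambda_{n-1}\leq C/n^2.
\end{equation}
Here $\lambda_1=0$, since for a single party $H_1=p-1$.

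\section{Entanglement depth}
A state is $k$-producible if it is a mixture of states that factorize over groups of at most $k$ parties. We shall show that, for $2\leq k\leq n$ and arbitrary measurements,
\begin{equation}\label{depth}
\max_{k\text{-producible}}H_n=\lambda_k.
\end{equation}
Since the $\lambda_k$ increase strictly, the inequality detects every entanglement depth. In particular, $H_n>\lambda_{n-1}$ certifies genuine $n$-party entanglement. Witnesses of this kind were obtained from a different family of inequalities by Liang et al.~\cite{liang}.

We first need a tradeoff between $H_n$ and $q_0$. All quantum correlations with $n\geq1$ satisfy
\begin{equation}\label{tradeoff}
3H_n+q_0\leq1.
\end{equation}
This is the statement $B\leq1/3$ for $w_0=2/3$ and $w_1=\cdots=w_n=1$. By Eq.~(\ref{criterion}) it is equivalent to
\begin{equation}\label{third}
1+\sum_{l=1}^n\frac{3(1-y_l)}{1+3y_l}\geq\frac3{1+2Y}.
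\end{equation}
If some $y_l\leq1/9$, the left-hand side is at least $3$ and we are done. Otherwise, note that
\begin{equation}
\frac{d}{dy}\left[\frac{3(1-y)}{1+3y}+\frac34\ln y\right]=\frac{3(9y-1)(y-1)}{4y(1+3y)^2}\leq0\qquad\text{for }\tfrac19\leq y\leq1.
\end{equation}
The bracket vanishes at $y=1$, so the left-hand side of Eq.~(\ref{third}) is at least $1+3U/4$, where $U=-\ln Y$. The right-hand side equals $1$ at $U=0$, and its derivative with respect to $U$ is $6Y/(1+2Y)^2\leq3/4$. This proves Eq.~(\ref{tradeoff}).

Now let the state factorize over two groups. For the first group by itself, denote $p$, $q_0$ and $\sum_{l\geq1}q_l$ by $p'$, $q'$ and $r'$, and put $H'=p'-q'-r'$. We use double primes for the second group, and label the groups so that $H'\geq H''$. Then
\begin{equation}
H_n=p'p''-q'q''-r'p''-p'r''.
\end{equation}
If $p'\leq r'$ or $p''\leq r''$, this is at most zero. Otherwise $0<q''+H''\leq1$, and we use
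\begin{equation}
H_n\leq(p'-r')(p''-r'')-q'q''=H'(q''+H'')+q'H''.
\end{equation}
If $H''\leq0$, the right-hand side is at most $\max\{H',0\}$. If $H''>0$, applying Eq.~(\ref{tradeoff}) to both groups gives
\begin{equation}
H_n\leq H'+H''(1-5H').
\end{equation}
This is at most $H'$ when $H'\geq1/5$. When $H'<1/5$ we also have $H''<1/5$, and it is at most $1/5$. In every case, $H_n\leq\max\{H',H'',1/5\}$.

A group of at most $k$ parties has a value of at most $\lambda_k$, and $\lambda_k>1/5$. Induction on the number of groups gives $H_n\leq\lambda_k$ for factorized states, and linearity extends this to mixtures. The bound is attained when $k$ parties use their optimal strategy and the others always output $1$. This proves Eq.~(\ref{depth}).

\section{Self-testing}
Consider projective measurements and a state $\rho$, in any dimension, with $H_n\geq\lambda_n-\epsilon$. Let $W=W_1\otimes\cdots\otimes W_n$ be the local isometry of Eq.~(\ref{iso}), and let $\tilde\rho=W\rho W^\dagger$. The first measurement of each party is mapped exactly to the ideal one. We shall show that the state and the second measurements satisfy
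\begin{equation}\label{selftest}
1-{\rm Tr}\left[\tilde\rho\,\big(|\psi_n\rangle\langle\psi_n|\otimes I\big)\right]+\sum_{l=1}^n{\rm Tr}\left[\tilde\rho\,\big(Q(\Theta_l)-Q(\theta_*)\otimes I\big)^2\right]\leq Cn\epsilon.
\end{equation}
The constant $C$ is absolute, though we do not evaluate it. For $\epsilon=0$ this says that the optimal strategy is unique up to local isometries and ancillas.

As in Kaniewski's method \cite{kaniewski}, we prove an operator inequality for all values of the angles. Set $\lambda=\lambda_n$, $M=\lambda-B$ and $\sigma^2=\sum_l\sin^2(\theta_l-\theta_*)$. Since $[Q(\theta)-Q(\theta_*)]^2=\sin^2(\theta-\theta_*)I$, it suffices to show that
\begin{equation}\label{op}
I-|\psi_n\rangle\langle\psi_n|+\sigma^2I\leq CnM.
\end{equation}
The Appendix shows that $F$ falls off quadratically from its maximum, uniformly in $n$:
\begin{equation}\label{growth}
\Delta=\lambda-F\geq c\min\{1,d^2\},\qquad d^2=\sum_l(y_l-y_*)^2.
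\end{equation}
By Eq.~(\ref{factor}), we also have $M\geq(1-F/\lambda)A\geq\Delta I$.

We begin with the angles. We have $|y_l-y_*|=|\sin(\theta_l-\theta_*)|\sin(\theta_l+\theta_*)$. The last factor is at least $\min\{s_*,x_*\}\geq c/\sqrt n$, by Eqs.~(\ref{range}) and (\ref{scales}). Thus $\sigma^2\leq Cnd^2$. Since also $\sigma^2\leq n$, it follows that $\sigma^2\leq Cn\Delta$.

Next we compare $N$ with its value $N_*$ at the optimal angles. The projection onto $|v_0\rangle$ changes in norm by $[1-\prod_l\cos^2(\theta_l-\theta_*)]^{1/2}\leq\sigma$. The remaining term is
\begin{equation}
V=\sum_l\Big[(1-y_l)|\mathbf0\rangle\langle\mathbf0|+y_l|e_l\rangle\langle e_l|-x_ls_l\big(|\mathbf0\rangle\langle e_l|+|e_l\rangle\langle\mathbf0|\big)\Big].
\end{equation}
Its diagonal part changes by at most $\sqrt n\,d$. Its off-diagonal part changes by at most $\sigma$, because $|x_ls_l-x_*s_*|\leq|\sin(\theta_l-\theta_*)|$. The resolvent identity then gives $\|\phi-\phi_*\|\leq\|N-N_*\|/\lambda\leq C\sqrt n\,d$. Both vectors have norm at most $1$, so $\|\phi-\phi_*\|^2\leq Cn\Delta$.

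Finally, for any unit vector $|\psi\rangle$,
\begin{equation}
|\psi\rangle-\lambda^{-1}\langle\mathbf0|\psi\rangle\,|\phi\rangle=A^{-1}M|\psi\rangle.
\end{equation}
From $0\leq M\leq A$ we get $MA^{-1}M\leq M$, so the squared norm of this vector is at most $\langle\psi|M|\psi\rangle/\lambda$. As $|\phi_*\rangle$ is proportional to $|\psi_n\rangle$, the squared distance from $|\psi\rangle$ to the line through $|\psi_n\rangle$ obeys
\begin{equation}
1-|\langle\psi_n|\psi\rangle|^2\leq\frac2\lambda\langle\psi|M|\psi\rangle+\frac2{\lambda^2}\|\phi-\phi_*\|^2\leq Cn\langle\psi|M|\psi\rangle.
\end{equation}
Together with the bound on $\sigma^2$, this proves Eq.~(\ref{op}).

For GHZ states there are self-testing bounds whose robustness does not depend on the number of parties \cite{cao}. Here, however, the factor of $n$ is necessary. To see this, arrange the amplitudes in Eq.~(\ref{state}) as a matrix with two columns, labeled by the last qubit. For each $l<n$, the minor formed from the rows $\mathbf0$ and $e_l$ is
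\begin{equation}
-s_*^2\left[\lambda_nx_*^{n-1}+x_*^2(1-x_*^{n-1})\right].
\end{equation}
Its modulus is at least $\lambda_ns_*^2$, by Eq.~(\ref{range}). Also, $\|\Psi_n\|\leq3+\sqrt n\,s_*\leq C$. By the Cauchy--Binet formula, the reduced state of the last qubit has determinant at least $(n-1)\lambda_n^2s_*^4/\|\Psi_n\|^4\geq c/n$. Its larger eigenvalue is therefore at most $1-c/n$. This eigenvalue bounds the fidelity with $|\psi_n\rangle$ of any state in which the last party is unentangled from the rest.

Now let the parties use a shared random bit to play the optimal $(n-1)$-party strategy with probability $t$, and the optimal $n$-party strategy otherwise. In the first case the last party is unentangled and always outputs $1$. Then $\epsilon=t(\lambda_n-\lambda_{n-1})\leq Ct/n^2$. After any local operations, the infidelity with $|\psi_n\rangle$ is at least $ct/n$, which is at least a constant multiple of $n\epsilon$. Since $t$ can be arbitrarily small, neither the power of $n$ nor the power of $\epsilon$ in Eq.~(\ref{selftest}) can be improved.

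\section{Conclusions}
The maximum quantum violation of the $n$-party Hardy inequality is the unique admissible solution of Eq.~(\ref{main}), and it increases to the limit in Eq.~(\ref{limit}). The equality of the Jordan angles, previously observed for up to seven parties, holds for all $n$ and follows from a rule that covers all positive weights. The same scalar equation gives the exact bound for each entanglement depth and a self-test of optimal order. Both tests require only the $n+2$ probabilities in the inequality.

\section*{Appendix}
Here we prove Eq.~(\ref{growth}). Put $y_l=e^{-u_l}$ and $U=\sum_lu_l$, allowing $u_l=\infty$, and define
\begin{equation}
g(u)=\frac{1-e^{-u}}{\lambda+e^{-u}},\qquad h(U)=\frac1{\lambda+e^{-U}/L}.
\end{equation}
Then $S=1+\sum_lg(u_l)$ and $\Delta=1/h(U)-1/S$. The second derivatives $g''(u)$ and $h''(U)$ have the signs of $e^{-u}-\lambda$ and $e^{-U}-\lambda L$, respectively. Each function is thus convex to the left of a single inflection point and concave to its right. At the optimum, $\Delta$ and its gradient vanish, so
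\begin{equation}\label{tangent}
1+ng(u_*)=h(U_*),\qquad g'(u_*)=h'(U_*)=\kappa.
\end{equation}

First fix $n$. The function $\Delta$ is continuous and nonnegative on the cube $0\leq y_l\leq1$, and its only zero is the interior point at which all $y_l=y_*$. By permutation symmetry, its Hessian there in the variables $u_l$ leaves invariant the diagonal direction and the subspace orthogonal to it. On that subspace the Hessian is $g''(u_*)/S^2$ times the identity, which is positive because $y_*>\lambda$. In the diagonal direction it is positive because $y_*$ is exactly a double root of $\Pi$. Compactness now gives Eq.~(\ref{growth}) with a positive constant that may depend on $n$.

It remains to find one constant for all sufficiently large $n$. As $n\to\infty$, we have $\lambda\to\lambda_\infty$, $u_*\to0$ and $U_*\to U_\infty$, with $\lambda_\infty\leq1/3$ by Eq.~(\ref{tradeoff}). Also $g(0)=0$ and $g'(0)=1/L$. We shall compare $h$ and $g$ with their tangent lines.

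By Eq.~(\ref{tangent}), the line $T(U)=h(U_*)+\kappa(U-U_*)$ tends to $1+U/L$. Since $h(0)=L/(1+\lambda L)<1$, we have $T(0)>h(0)$ for large $n$. Equation (\ref{E0}) can be written as $E=L^2(1+U/L-h)/h$, so the condition $E_{UU}>0$ at the limit point means that $h''(U_\infty)<0$. For large $n$, therefore, $U_*$ lies in the concave part of $h$, and $T\geq h$ on that part. Between $0$ and the inflection point, $T-h$ is concave and is nonnegative at both ends. Hence
\begin{equation}\label{hbound}
h(U)\leq h(U_*)+\kappa(U-U_*)\qquad\text{for all }U\geq0.
\end{equation}

For $g$, first take $\lambda=\lambda_\infty$. At $u=2\ln(1/\lambda)$ we have $1+g(u)=1/\lambda$ and $Lg(u)=2\sinh(u/2)>u$. Since $g$ is increasing, we can fix a slightly larger number $b$ with
\begin{equation}\label{b}
1+g(b)>1/\lambda,\qquad g(b)>b/L.
\end{equation}
Then $g(u)>u/L$ throughout $(0,b]$. On the convex part this holds because $u/L$ is the tangent at $0$, and on the concave part it holds because it does at both ends. In addition, $g''(0)>0$. The quotient
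\begin{equation}
\frac{g(u)-g(u_*)-g'(u_*)(u-u_*)}{(u-u_*)^2}=\int_0^1(1-t)\,g''\big(u_*+t(u-u_*)\big)\,dt
\end{equation}
is jointly continuous in $(u,u_*,\lambda)$, and we have just seen that it is positive on $0\leq u\leq b$ when $(u_*,\lambda)=(0,\lambda_\infty)$. So there is a constant $c_1>0$ such that, for all large $n$,
\begin{equation}\label{gbound}
g(u)\geq g(u_*)+\kappa(u-u_*)+c_1(u-u_*)^2\qquad\text{for }0\leq u\leq b.
\end{equation}

If some $u_l$ exceeds $b$, then $\Delta\geq\lambda-1/[1+g(b)]$. By Eq.~(\ref{b}), this is bounded below by a positive constant for large $n$. If all $u_l\leq b$, we sum Eq.~(\ref{gbound}) over the parties. Using Eqs.~(\ref{tangent}) and (\ref{hbound}) and the bound $|u_l-u_*|\geq|y_l-y_*|$, we obtain $S\geq h(U)+c_1d^2$. Since $h\leq1/\lambda<5$,
\begin{equation}
\Delta\geq\frac1h-\frac1{h+c_1d^2}\geq\frac{c_1d^2}{5(5+c_1d^2)}.
\end{equation}
This proves Eq.~(\ref{growth}) with a single constant for all large $n$. Taking the minimum with the constants for the finitely many remaining $n$ completes the proof.

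\end{document}
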